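# Non-concordant knots with the same Seifert form: a proof by finite covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** T. Kim proved that every Seifert form with nontrivial Alexander polynomial is shared by infinitely many pairwise non-concordant knots. We give a short proof using only ordinary signatures of 4-manifolds, homology mod $p$, and a counting argument.

## 1. Introduction

Concordance is topological and locally flat throughout.

**Theorem (Kim [K1]).** *If a knot $K$ has Seifert form $V$ and Alexander polynomial $\Delta_K\neq1$, then infinitely many pairwise non-concordant knots have Seifert form $V$.*

### Previous work

Livingston [Liv] proved this with Casson–Gordon invariants when some prime power branched cyclic cover of $K$ is not a homology sphere. That hypothesis fails exactly when $\Delta_K$ is a product of cyclotomic polynomials $\phi_n$ with each $n$ divisible by three distinct primes.

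Kim proved the general case using von Neumann $\rho$-invariants, the solvable filtration and vanishing theorem of Cochran–Orr–Teichner [COT], and the Cheeger–Gromov universal bound. Refinements appear in [CK] and [K2]. Kim's argument can be shortened by working directly with slice disc exteriors, as with the first-order signatures of [CHL], and the universal bound now has a topological proof [Cha]. However, every proof of the full theorem that I know still needs $L^2$-signatures and a vanishing theorem for them over infinite nonabelian groups. This account and the references are from memory.

### What is new

We prove the full theorem with no $L^2$-theory, noncommutative algebra, solvable filtration or universal bound. We quote no sliceness obstruction and no satellite formula.

Normalize $\Delta_K$ to be a polynomial with nonzero constant term, and let $d$ be its degree. Since $\Delta_K(1)=\pm1$, the hypothesis says that $d>0$. Fix a prime $p$ dividing neither the leading nor the constant coefficient.

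**Theorem 1.** *The knots $K_0=K,K_1,K_2,\dots$ constructed in §3 all have Seifert form $V$. Each concordance class contains $K_i$ for fewer than $p^{2d}$ values of $i$.*

The $K_i$ therefore represent infinitely many concordance classes, which is Kim's theorem. Two observations make the proof short.

1. We take characters on the mod $p$ homology of the *infinite* cyclic cover. They descend to finite cyclic covers whose degrees need not be prime powers. This removes Livingston's hypothesis.
2. There are only finitely many such characters. If too many $K_i$ were concordant, two concordances would give the same character, and we could glue them into a *closed* 4-manifold. Its finite covers would violate multiplicativity of the signature. So no invariant of the original knot has to be defined or estimated.

Several ingredients are borrowed. Tying knots into the bands of a Seifert surface is the construction of [Liv] and [K1]. The finiteness and duality arguments for infinite cyclic covers follow Milnor [Mil]. Comparing bounded with growing signatures in a tower of covers goes back to Casson and Gordon [CG]. Mod $p$ coefficients are also used in the $L^2$-methods of Cha and Orr [CO].

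## 2. Conventions and standard facts

Homology and cohomology have coefficients in $\mathbb F=\mathbb Z/p$ unless indicated otherwise. Put $\Lambda=\mathbb F[t^{\pm1}]$, a principal ideal domain.

Suppose $Y$ is a compact connected manifold and $H_1(Y;\mathbb Z)\cong\mathbb Z$ is generated by a meridian. Write $Y_n$ and $Y_\infty$ for its $n$-fold and infinite cyclic covers. The $\Lambda$-module $H_k(Y_\infty)=H_k(Y;\Lambda)$ is finitely generated, because $Y$ is a retract of a finite complex. Multiplication by $t^n-1$ on the chains of $Y_\infty$ gives the exact sequence

$$
\cdots\to H_k(Y_\infty)\xrightarrow{\,t^n-1\,}H_k(Y_\infty)\to H_k(Y_n)\to H_{k-1}(Y_\infty)\xrightarrow{\,t^n-1\,}\cdots. \tag{1}
$$

Besides basic algebraic topology and surgery on links, we use three standard facts.

**(A) Seifert's presentation** [Lic, Theorem 6.5 and its proof]. Let a knot with exterior $X$ bound a disc with $2g$ bands, with Seifert matrix $V$. Let $\eta_k$ be a small circle around the $k$th band. Then $H_1(X_\infty;\mathbb Z)$ is generated by the lifts of $\eta_1,\dots,\eta_{2g}$, and is presented over $\mathbb Z[t^{\pm1}]$ by $tV-V^T$. For our $V$ and $p$, it follows that $\dim_{\mathbb F}H_1(X_\infty)=d$.

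**(B) Slice disc exteriors.** Let two concordant knots have exteriors $X$ and $X'$. Form $X\cup-X'$ by matching meridians and longitudes; this is zero surgery on the difference of the knots. It bounds a compact oriented 4-manifold with the integral homology of a circle, whose first homology is generated by a meridian. One takes the exterior of a slice disc, which has a tubular neighbourhood by [FQ, §9.3].

**(C) Signatures.** The signature of compact oriented topological 4-manifolds is additive under gluing along whole boundary components (Novikov; see [AS, §7]). For closed manifolds it is multiplicative under finite covers (Hirzebruch; see [Sch] for the topological category).

For a compact oriented 4-manifold $Y$ and $\psi\in H^1(Y)$, let $\widetilde Y$ be the associated $p$-fold cyclic cover, possibly disconnected. Set

$$
\delta(Y,\psi)=p\operatorname{sign}Y-\operatorname{sign}\widetilde Y .
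$$

This number changes sign with the orientation. By (C), it is additive and vanishes when $Y$ is closed.

## 3. The knots

Let $U$ be an unknotted solid torus in a 3-ball. Let $\gamma\subset U$ be the untwisted Whitehead curve: a long thin loop running once around $U$, with its two ends hooked in a clasp. It is unknotted in the ball and null-homotopic in $U$. Give it framing $+1$.

The lifts of $\gamma$ to the universal cover of $U$ form an infinite chain. Choose the clasp so that consecutive lifts have linking number $+1$. Other pairs have linking number $0$. The framing of $\gamma$ equals the framing $f$ of one lift plus the linking numbers of that lift with all the others. Thus $1=f+2$, so $f=-1$.

In the connected $p$-fold cover of $U$, the $p$ lifts of $\gamma$ therefore have linking matrix

$$
A=P+P^{-1}-I,
$$

where $P$ is the cyclic permutation matrix. The diagonal entries are $-1$, so $A$ is not positive definite. Hence

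$$
s:=p-\operatorname{sign}A>0 .
$$

Now take a Seifert surface $F$ for $K$ with form $V$, viewed as a disc with bands, and take circles $\eta_k$ as in (A). Place $i$ parallel copies of each $\eta_k$ side by side along its band. These $2gi$ circles are unknotted and lie in disjoint balls. Thicken each to a copy of $U$ missing $F$, and let $L_i$ be the union of the resulting copies of $\gamma$.

The link $L_i$ is a $+1$-framed unlink, so surgery on it gives $S^3$ again. **Define $K_i$ to be the image of $K$ after this surgery.** (This ties $i$ trefoils into each band, although we do not need that description.)

The surgery changes the linking number of two curves $x,y$ by $-\sum_{\gamma\subset L_i}\operatorname{lk}(x,\gamma)\operatorname{lk}(y,\gamma)$. This is zero for curves outside the solid tori, since each $\gamma$ is null-homologous in its own solid torus. So $F$ is a Seifert surface for $K_i$ with the same form $V$.

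## 4. Two lemmas

Fix any knot $K'$ with Seifert form $V$. Let $X'$ be its exterior, let $X^i$ be the exterior of $K_i$, and put

$$
M^i=X^i\cup-X',\qquad X=X^0,\qquad M=M^0,
$$

glued as in (B). Subscripts on manifolds will always denote cyclic covers.

The two pieces of $M^i_\infty$ meet in a cylinder, whose core bounds a lifted Seifert surface on each side. Mayer–Vietoris and (A) give

$$
H_1(M^i_\infty)=H_1(X^i_\infty)\oplus H_1(X'_\infty)\cong\mathbb F^d\oplus\mathbb F^d. \tag{2}
$$

Attach 2-handles to $[0,1]\times M$ along the framed link $\{1\}\times L_i$. The result is a cobordism $C^i$ from $M$ to $M^i$. The attaching circles are null-homotopic, so $\pi_1(M)\to\pi_1(C^i)$ is an isomorphism.

Each $\eta_k$ misses $F$, so it lifts to $n$ circles in $M_n$. For a degree one cohomology class $\psi$ defined on $M_n$, let $a(\psi)$ be the number of these $2gn$ circles on which $\psi$ is nonzero.

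**Lemma 2.**

(a) *The inclusions induce isomorphisms $H_1(M^i_\infty)\cong H_1(C^i_\infty)\cong H_1(M_\infty)$, which carry $H_1(X^i_\infty)$ into $H_1(X_\infty)$.*

(b) *For every $n\geq1$ and $\psi\in H^1(C^i_n)$, we have $\delta(C^i_n,\psi)=i\,s\,a(\psi)$.*

*Proof.* (a) The second isomorphism follows from the isomorphism on $\pi_1$. Turned upside down, $C^i$ is built on $M^i$ using only 2-handles. So $H_1(M^i_\infty)\to H_1(C^i_\infty)$ is onto. Both spaces have dimension $2d$ by (2), so this map is an isomorphism. Finally, a loop in $X^i_\infty$ can be pushed off the solid tori glued in by the surgery, and then slid down the product into $X_\infty$.

(b) Suppose 2-handles are attached to $[0,1]\times N$ along null-homologous circles, where $N$ is a closed oriented 3-manifold. The signature of the result is that of the linking matrix. Indeed, $H_2(N;\mathbb Q)$ lies in the radical of the intersection form, and the handle cores, capped off by surfaces in $N$, form a basis of a complement.

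Apply this to $C^i_n$ and to its $p$-fold cover. Each attaching circle bounds a surface in its own solid torus, so circles in different solid tori have linking number zero.

Each copy of $U$ in $M_n$ contributes the block $(1)$ to the matrix for $C^i_n$. If $\psi$ vanishes on its core, its preimage in the $p$-fold cover contributes the $p\times p$ identity matrix. Otherwise its preimage is connected, because $p$ is prime, and contributes $A$. The contribution to $\delta$ is $0$ in the first case and $s$ in the second. There are $i$ copies of $U$ parallel to each lift of each $\eta_k$, so the second case occurs $i\,a(\psi)$ times. ∎

**Lemma 3.** *Suppose $K_i$ is concordant to $K'$, and let $E$ be a 4-manifold bounded by $M^i$ as in (B).*

(a) *Each $H_k(E_\infty)$ is finite.*

(b) *The map $H_1(X^i_\infty)\to H_1(E_\infty)$ is nonzero.*

(c) *The numbers $\delta(E_n,\psi)$ are bounded independently of $n$ and $\psi\in H^1(E_n)$.*

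*Proof.* (a) Use (1) with $n=1$. Since $t-1$ vanishes on $H_0(E_\infty)=\mathbb F$, the map $\mathbb F=H_1(E)\to H_0(E_\infty)$ is onto, hence injective. Also $H_k(E)=0$ for $k\ge2$. Thus $t-1$ is surjective on $H_k(E_\infty)$ for every $k\ge1$. This finitely generated $\Lambda$-module therefore has no free summand, so it is finite.

(b) Poincaré–Lefschetz duality gives the following diagram, which commutes up to sign:

$$
\begin{array}{ccccc}
H^2(E;\Lambda)&\longrightarrow&H^2(M^i;\Lambda)&\longrightarrow&H^2(X^i;\Lambda)\\
\downarrow{\scriptstyle\cong}&&\downarrow{\scriptstyle\cong}&&\downarrow{\scriptstyle\cong}\\
H_2(E,M^i;\Lambda)&\xrightarrow{\ \partial\ }&H_1(M^i;\Lambda)&\xrightarrow{\ q\ }&H_1(M^i,X';\Lambda).
\end{array}
$$

Suppose the map in (b) is zero. By (a) and universal coefficients,

$$
H^2(E;\Lambda)=\operatorname{Ext}^1_\Lambda(H_1(E;\Lambda),\Lambda).
$$

Naturality of the universal coefficient sequence then shows that the top composite is zero. Hence $q\partial=0$. The exact sequences of the pairs $(E,M^i)$ and $(M^i,X')$ now give, inside $H_1(M^i_\infty)$,

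$$
H_1(X^i_\infty)\subset\operatorname{im}\partial\subset\ker q=H_1(X'_\infty).
$$

This contradicts (2), because $d>0$.

(c) By (1),

$$
\dim H_2(E_n)\le b:=\dim H_2(E_\infty)+\dim H_1(E_\infty),
$$

and $b$ is finite by (a). The mod $p$ chain complex of the $p$-fold cover $\widetilde{E_n}$ is free over $\mathbb F[\mathbb Z/p]\cong\mathbb F[u]/(u^p)$. The powers of $u$ filter it with $p$ successive quotients, each isomorphic to the chain complex of $E_n$. Hence $\dim H_2(\widetilde{E_n})\le pb$.

The absolute value of a signature is at most the rational second Betti number, which is at most the mod $p$ second Betti number. So $|\delta(E_n,\psi)|\le2pb$. ∎

## 5. Proof of Theorem 1

We saw in §3 that every $K_i$ has Seifert form $V$. Consider a concordance class containing one of these knots, and call that knot $K'$.

For each $i$ with $K_i$ concordant to $K'$, choose $E^i$ as in (B), oriented so that

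$$
W^i=C^i\cup_{M^i}E^i
$$

is oriented. All the $W^i$ have the same boundary, $-M$.

By Lemma 3(b), some class in $H^1(E^i_\infty)$ is nonzero on $X^i_\infty$. By Lemma 2(a) and Mayer–Vietoris, it extends to a class $\chi^i\in H^1(W^i_\infty)$ that is nonzero on $X_\infty$. By (2), the group $H^1(M_\infty)$ has $p^{2d}-1$ nonzero elements. It therefore suffices to prove the following.

**Claim.** *If $\chi^i$ and $\chi^j$ agree on $M_\infty$, then $i=j$.*

Form the closed oriented 4-manifold

$$
Z=W^i\cup_M-W^j .
$$

By Mayer–Vietoris, $H_1(Z;\mathbb Z)\cong\mathbb Z$ is generated by a meridian, and $\chi^i,\chi^j$ are restrictions of one class $\chi\in H^1(Z_\infty)$.

The space $Z_\infty$ consists of $E^i_\infty$, $C^i_\infty$, $C^j_\infty$ and $E^j_\infty$, glued in a row along connected subspaces. Each piece has finite $H_1$, by Lemmas 2(a) and 3(a). Hence $H_1(Z_\infty)$ is finite, and $t^n$ acts on it as the identity for some $n\geq 1$. By (1), the map $H_1(Z_\infty)\to H_1(Z_n)$ is then injective. So $\chi$ is the pullback of a class $\psi_1\in H^1(Z_n)$. For $m\ge1$, let $\psi_m$ be the pullback of $\psi_1$ to $Z_{mn}$.

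Since $\chi$ is nonzero on $X_\infty$, fact (A) shows that it is nonzero on a lift of some $\eta_k$. Thus $a(\psi_1)\ge1$. Each lift of an $\eta_k$ to $M_n$ is covered by $m$ homeomorphic lifts in $M_{mn}$, so $a(\psi_m)=m\,a(\psi_1)$.

The manifold $Z_{mn}$ is closed. Fact (C) and Lemma 2(b) therefore give

$$
0=\delta(Z_{mn},\psi_m)=(i-j)\,s\,a(\psi_1)\,m+\delta(E^i_{mn},\psi_m)-\delta(E^j_{mn},\psi_m).
$$

By Lemma 3(c), the last two terms stay bounded as $m\to\infty$. Since $s\,a(\psi_1)>0$, we conclude that $i=j$. This proves the claim, Theorem 1, and Kim's theorem. ∎
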